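\documentclass{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=red]{hyperref}

\DeclareMathOperator{\wt}{\mathsf{wt}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\size}{\mathsf{size}}
\DeclareMathOperator{\cost}{\mathsf{cost}}
\DeclareMathOperator{\Asc}{\mathsf{Asc}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Colored Partitions, Superization, and Hall--Littlewood Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setlength{\parskip}{1mm}

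\begin{abstract}
We study the colored partitions of Capparelli, Meurman, Primc, and Primc whose boundary condition is concentrated in an outer row. For every rank and level, we show that their multivariate generating function is a bounded Littlewood sum of modified Hall--Littlewood polynomials. One specialization proves the Hall--Littlewood conjectures of Kanade, Russell, Tsuchioka, and Warnaar for these partitions in all three affine types. Another proves a recent conjecture that refines the character of the vacuum modules in affine type $C$ by the number of parts. The proof uses superization and a sign-reversing involution that translates a diagram of arcs by one unit.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gordon's generalization \cite{Gordon} of the Rogers--Ramanujan identities concerns partitions in which any two consecutive integers occur at most $k$ times in total. Andrews \cite{Andrews} gave a multiple series for these partitions, which can be read as a sum of Hall--Littlewood polynomials. Each description has an extension to higher rank. On the combinatorial side are the colored partitions of Capparelli, Meurman, Primc, and Primc \cite{CMPP,Primc}, now called \emph{CMPP partitions}, which grew out of the work of Primc and \v{S}iki\'c \cite{PS} on standard modules in affine type $C$. On the algebraic side are the Hall--Littlewood sums of Bartlett and Warnaar \cite{BW} and of Griffin, Ono, and Warnaar \cite{GOW}. Kanade, Russell, Tsuchioka, and Warnaar \cite{KRTW} conjectured that the two extensions agree, even when the number of parts is recorded. A version that also records the roots attached to the parts was recently posed in \cite[Conjecture~5.3]{PI}. In this paper, we prove a common generalization of these conjectures.

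Let $\Lambda$ be the ring of symmetric functions in $X=x_1+x_2+\cdots$ over the field $\Q((t))$. We follow Macdonald \cite{Mac} for the bases $m_\mu,e_\mu,h_\mu,p_\mu,s_\mu$, the involution $\omega$, and the Hall--Littlewood functions $P_\mu(X;t)$. Square brackets denote plethystic substitution. The \emph{modified Hall--Littlewood function} is $P'_\mu(X;t)=P_\mu[X/(1-t);t]$. Fix $N\geq1$, and define a monomial $u_i$ for every $i\in\Z$ by
\begin{equation}\label{eq.u}
    u_{a+rN}=x_at^r\qquad(1\leq a\leq N,\ r\in\Z).
\end{equation}
Then $P'_\mu(x_1,\dots,x_N;t)=P_\mu(u_1,u_2,u_3,\dots;t)$.

An \emph{arc} is an interval $[i,j]$ with integer endpoints satisfying $1\leq i\leq j\leq i+N$, and its \emph{weight} is $\wt([i,j])=u_iu_j$. A \emph{diagram} (of period $N$) is a finite multiset $D$ of arcs. We write $|D|$ for the number of its arcs and $\wt(D)$ for the product of their weights. A \emph{chain} is a diagram whose arcs are totally ordered by inclusion, with repetitions allowed, and $\depth(D)$ is the largest number of arcs in a chain contained in $D$. Let $\D_{N,k}$ be the set of diagrams of depth at most $k$. As explained in Section~\ref{sec:arrays}, these are the CMPP partitions with $N+1$ rows whose boundary condition places the whole level $k$ in an outer row.

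Our main result evaluates their generating function. Here $2\lambda=(2\lambda_1,2\lambda_2,\dots)$.

\begin{theorem}\label{thm:main}
For all positive integers $N$ and $k$,
\begin{equation}\label{eq.main}
    \sum_{D\in\D_{N,k}}z^{|D|}\wt(D)=\sum_{\lambda:\ \lambda_1\leq k}z^{|\lambda|}P'_{2\lambda}(x_1,\dots,x_N;t).
\end{equation}
\end{theorem}

Table~\ref{tab.cases} lists known results that appear as special or limiting cases. At level $k=1$, Russell \cite{Russell} has also found multiple series that count CMPP partitions by size and number of parts.

\begin{table}[htb!]
\centering
\begin{tabular}{c|c}
\hline
Special Case of Theorem \ref{thm:main} & Known Result\\
\hline
$N=1$ & the Andrews--Gordon series \cite{Andrews}\\
\hline
$t=0$ & a consequence of Burge's correspondence \cite{Burge}\\
\hline
$k\to\infty$ & a case of Macdonald's Littlewood identity \cite{Mac}\\
\hline
Corollary \ref{cor:roots} with $z=1$ & two formulas for the vacuum character in type $C$ \cite{BW}\cite{PT}\\
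\hline
\end{tabular}
\caption{Previously known cases of \eqref{eq.main}.}\label{tab.cases}
\end{table}

For $\sigma\in\{1,2\}$, regard the arc $[i,j]$ as a colored part of size $i+j-2+\sigma$, and let $\size_\sigma(D)$ be the total size of the parts of $D$.

\begin{corollary}\label{cor:KRTW}
For all positive integers $N$ and $k$ and for $\sigma\in\{1,2\}$,
\begin{equation}\label{eq.KRTW}
    \sum_{D\in\D_{N,k}}z^{|D|}q^{\size_\sigma(D)}=\sum_{\lambda:\ \lambda_1\leq k}(zq^\sigma)^{|\lambda|}P_{2\lambda}(1,q,q^2,\dots;q^N).
\end{equation}
\end{corollary}

These are the identities conjectured in \cite{KRTW}. The type is $A^{(2)}_{2m}$ when $N=2m-1$, it is $C^{(1)}_m$ when $(N,\sigma)=(2m,1)$, and it is $D^{(2)}_{m+1}$ when $(N,\sigma)=(2m-2,2)$. At $z=1$, the right-hand sides are the sums evaluated as infinite products in \cite{GOW}.

When $N=2m$, each arc $c$ carries a positive root $\beta(c)$ of $C^{(1)}_m$, as recalled in Section~\ref{sec:arrays}. Write $\xi_a=e^{-\alpha_a}$ for the simple roots $\alpha_0,\dots,\alpha_m$. Our second corollary is \cite[Conjecture~5.3]{PI}.

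\begin{corollary}\label{cor:roots}
Let $t=\xi_0\xi_1^2\cdots\xi_{m-1}^2\xi_m$ and $y_a=\xi_a\cdots\xi_{m-1}\xi_m^{1/2}$ for $1\leq a\leq m$. Then for all positive integers $m$ and $k$,
\begin{equation}\label{eq.roots}
    \sum_{D\in\D_{2m,k}}\ \prod_{c\in D}ze^{-\beta(c)}=\sum_{\lambda:\ \lambda_1\leq k}(zt)^{|\lambda|}P'_{2\lambda}(y_1,y_1^{-1},\dots,y_m,y_m^{-1};t).
\end{equation}
\end{corollary}

Our proof of Theorem~\ref{thm:main} borrows its strategy from Haglund, Haiman, and Loehr \cite{HHL}, who identified their formula for Macdonald polynomials by checking two triangularity conditions through superization. We show that the diagrams of depth at most $k$ contribute only functions $P'_\mu$ with $\mu_1\leq2k$, and that the remaining diagrams contribute only those with $\mu_1>2k$. The theorem then follows by splitting the unbounded Littlewood identity into two parts.

To apply superization, we must first know that the left-hand side of \eqref{eq.main} is symmetric in $x_1,\dots,x_N$. For this we use the fact that $\D_{N,k}$ indexes a monomial basis of a certain algebra. Bases of this kind were found by Baranovi\'c, Primc, and Trup\v{c}evi\'c \cite{BPT} for Feigin--Stoyanovsky type subspaces. We include a direct proof of the version that we need.

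The paper is arranged in the following way. Section~\ref{sec:prelim} relates diagrams to CMPP partitions and collects the tools from symmetric function theory. In Section~\ref{sec:symmetry}, we establish the symmetry. In Section~\ref{sec:proof}, we prove Theorem~\ref{thm:main} and its two corollaries. Section~\ref{sec:open} states a conjecture about the individual terms of \eqref{eq.main}.

\section{Preliminaries}\label{sec:prelim}

We first translate between diagrams and frequency arrays (Section~\ref{sec:arrays}). We then recall the facts we need about Hall--Littlewood functions (Section~\ref{sec:HL}) and superization (Section~\ref{sec:super}).

\subsection{Diagrams and Frequency Arrays}\label{sec:arrays}

A CMPP partition is usually displayed as a \emph{frequency array} with rows $0,1,\dots,N$. Row $d$ has a nonnegative integer entry in each column $s\geq-1$ with $s\equiv d+\sigma\pmod 2$. For $s\geq1$, the entries of column $s$ are the multiplicities of the colored parts of size $s$. Columns $-1$ and $0$ hold a prescribed boundary condition. A \emph{path} selects one entry from each row, with the entries of consecutive rows in adjacent columns, and the entries along every path must have sum at most $k$. We consider the boundary condition in which the first entry of row $0$ is $k$ and the other boundary entries are $0$.

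Label the entry in row $d$ and column $s$ by the interval $[i,j]$ with $j-i=d$ and $i+j-2+\sigma=s$. A path is then a sequence of nested intervals of lengths $0,1,\dots,N$, and every nested family of entries lies on a path. The boundary entry $k$ has the label $[0,0]$. It shares a path with each entry in a positive column for which $i\leq0$, so those entries vanish. It shares no path with an entry for which $i\geq1$. Hence the arrays under consideration are exactly the multiplicity functions of the diagrams in $\D_{N,k}$.

For $N=2m$, the roots are placed in the array as follows (see \cite{CMPP,PS}). The arc $[1,1]$ carries $\alpha_0$. Increasing either endpoint of an arc from $p$ to $p+1$ adds the $p$th term of the sequence obtained by repeating
\begin{equation}\label{eq.zigzag}
    \alpha_1,\alpha_2,\dots,\alpha_m,\alpha_{m-1},\dots,\alpha_1,\alpha_0.
\end{equation}

The next lemma shows that an arc is determined by its weight.

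\begin{lemma}\label{lem:pairs}
Let $1\leq a\leq b\leq N$ and $r\in\Z$. All pairs $(i,j)\in\Z^2$ with $u_iu_j=x_ax_bt^r$ have the same sum $i+j$, and exactly one of them satisfies $0\leq j-i\leq N$. For this pair, $[i,j]$ is an arc if and only if $r\geq0$.
\end{lemma}
\begin{proof}
The pairs in question are $(a+sN,\,b+(r-s)N)$ for $s\in\Z$, together with their reversals. Their sum is $a+b+rN$. Their differences form the set $\pm(b-a+rN)+2N\Z$, which has exactly one element between $0$ and $N$. For the corresponding pair, $i\geq1$ implies $j\geq1$ and hence $r\geq0$, while $i\leq0$ implies $j\leq N$ and hence $r<0$.
\end{proof}

In particular, there are finitely many diagrams of each weight, and the sum over all diagrams is
\begin{equation}\label{eq.all}
    \sum_D\wt(D)=\prod_{1\leq a\leq b\leq N}\ \prod_{r\geq0}\frac1{1-x_ax_bt^r}.
\end{equation}

\subsection{Hall--Littlewood Functions}\label{sec:HL}

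We use two triangular expansions with respect to the dominance order \cite[Chapter~III]{Mac}:
\begin{equation}\label{eq.triangular}
    P_\mu=m_\mu+\sum_{\nu<\mu}c_{\mu\nu}(t)\,m_\nu,\qquad
    b_\mu(t)P'_\mu=s_\mu+\sum_{\nu>\mu}K_{\nu\mu}(t)\,s_\nu.
\end{equation}
Here $b_\mu(t)$ is a nonzero polynomial and the $K_{\nu\mu}(t)$ are the Kostka--Foulkes polynomials. For $K\geq1$, let $\Lambda_{\leq K}$ (resp., $\Lambda_{>K}$) be the span of the $P'_\mu$ with $\mu_1\leq K$ (resp., $\mu_1>K$). Then $\Lambda=\Lambda_{\leq K}\oplus\Lambda_{>K}$, and membership in each summand can be tested by a substitution.

\begin{lemma}\label{lem:tests}
Let $f\in\Lambda$.
\begin{enumerate}
    \item If $(\omega f)(x_1,\dots,x_K)=0$, then $f\in\Lambda_{>K}$.
    \item If $f[X+(1-t)x_0]$ has degree at most $K$ in the variable $x_0$, then $f\in\Lambda_{\leq K}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $(\omega s_\nu)(x_1,\dots,x_K)$ vanishes for $\nu_1>K$, and these polynomials are linearly independent for $\nu_1\leq K$. So in the first case $f$ is a combination of the $s_\nu$ with $\nu_1>K$. By \eqref{eq.triangular}, these span $\Lambda_{>K}$.

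In the second case, replacing $X$ by $(1-t)X$ shows that $f[(1-t)(X+x_0)]$ has degree at most $K$ in $x_0$. By symmetry, $f[(1-t)X]$ is a combination of the $m_\nu$ with $\nu_1\leq K$. By \eqref{eq.triangular}, it is a combination of the $P_\mu$ with $\mu_1\leq K$. Now substitute $X/(1-t)$ for $X$.
\end{proof}

We also need Macdonald's Littlewood identity \cite[Chapter~III, Section~5, Example~2]{Mac},
\begin{equation}\label{eq.Littlewood}
    \sum_\lambda P_{2\lambda}(v_1,v_2,\dots;t)=\prod_i\frac1{1-v_i^2}\prod_{i<j}\frac{1-tv_iv_j}{1-v_iv_j}.
\end{equation}
Its right-hand side is the plethystic exponential of $h_2-te_2=\frac{1-t}2p_1^2+\frac{1+t}2p_2$. Under the substitution $v_i=u_i$, this expression becomes $h_2(x_1,\dots,x_N)/(1-t)$. Comparing with \eqref{eq.all}, we obtain the unbounded form of Theorem~\ref{thm:main}:
\begin{equation}\label{eq.unbounded}
    \sum_D\wt(D)=\sum_\lambda P'_{2\lambda}(x_1,\dots,x_N;t).
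\end{equation}

\begin{example}
Let $N=2$ and $k=1$, and consider the coefficient of $z^2$ in \eqref{eq.main}. The right-hand side gives
\[
    P'_{(2,2)}=\frac{s_{(2,2)}+ts_{(3,1)}+t^2s_{(4)}}{(1-t)(1-t^2)}=x_1^2x_2^2+t\,(x_1^3x_2+2x_1^2x_2^2+x_1x_2^3)+\cdots.
\]
Table~\ref{tab.example} lists the five diagrams that account for the displayed terms.
\end{example}

\begin{table}[htb!]
\centering
\begin{tabular}{c|c|c|c|c}
$[1,1],[2,2]$ & $[1,1],[2,3]$ & $[1,1],[2,4]$ & $[1,2],[2,3]$ & $[1,2],[2,4]$\\
\hline
$x_1^2x_2^2$ & $tx_1^3x_2$ & $tx_1^2x_2^2$ & $tx_1^2x_2^2$ & $tx_1x_2^3$
\end{tabular}
\caption{The diagrams in $\D_{2,1}$ with two arcs and $t$-degree at most one, with their weights.}\label{tab.example}
\end{table}

\subsection{Superization}\label{sec:super}

Consider a totally ordered alphabet in which each letter is either \emph{positive} or \emph{negative}. Given $A\subseteq\{1,\dots,n-1\}$, we say that a word $a_1\leq\cdots\leq a_n$ is \emph{compatible} with $A$ if
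\begin{enumerate}
    \item $p\notin A$ whenever $a_p=a_{p+1}$ is a positive letter, and
    \item $p\in A$ whenever $a_p=a_{p+1}$ is a negative letter.
\end{enumerate}
For the alphabet $1<2<\cdots$ of positive letters, the sum of $x_{a_1}\cdots x_{a_n}$ over the compatible words is the fundamental quasisymmetric function $L_{n,A}$.

\begin{theorem}[{\cite[Section~2.4]{HHLRU}; see also \cite[Section~4]{HHL}}]\label{thm:super}
Suppose that $f=\sum_Ac_AL_{n,A}$ is symmetric. Attach a variable $v_a$ to each letter $a$, and let $V_+$ and $V_-$ be the sums of the variables of the positive and negative letters, respectively. For any total order on the letters,
\begin{equation}\label{eq.super}
    f[V_+-V_-]=\sum_Ac_A\sum_{a\text{ compatible with }A}(-1)^{\#\{p\,:\,a_p\text{ is negative}\}}\,v_{a_1}\cdots v_{a_n}.
\end{equation}
\end{theorem}

\section{Symmetry of the Generating Function}\label{sec:symmetry}

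Let $R$ be the polynomial ring over $\Q$ with one generator $g_c$ for each arc $c$. It has the basis $g^D=\prod_{c\in D}g_c$ indexed by diagrams, and we grade it by $\wt(D)$. Form the series
\[
    G=\sum_cg_c\wt(c)\ \in\ R[x_1,\dots,x_N][[t]],
\]
and let $I_k\subset R$ be the homogeneous ideal generated by the coefficients of $G^{k+1}$. This section is devoted to the following counterpart of the basis theorem of \cite{BPT}.

\begin{proposition}\label{prop:basis}
The monomials $g^D$ with $D\in\D_{N,k}$ form a basis of $R/I_k$. Consequently, $\sum_{D\in\D_{N,k}}\wt(D)$ is symmetric in $x_1,\dots,x_N$.
\end{proposition}

To compare monomials, define
\[
    \cost(D)=\sum_{[i,j]\in D}\bigl(i^2+j^2,\ ij\bigr)\ \in\ \Z^2,
\]
and order $\Z^2$ lexicographically.

\begin{lemma}\label{lem:cost}
If $C$ is a chain and $D\neq C$ is a diagram with $\wt(D)=\wt(C)$, then $\cost(C)<\cost(D)$.
\end{lemma}
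\begin{proof}
Let $\ell$ be the least endpoint of $C$, so that every endpoint $p$ of $C$ satisfies $\ell\leq p\leq\ell+N$. Since the weights agree, the multiset of endpoints of $D$ is obtained by replacing each endpoint $p$ of $C$ (listed with multiplicity) with some $p+Nr_p$, where $\sum_pr_p=0$. The first coordinate of $\cost(D)-\cost(C)$ is therefore
\[
    N\sum_pr_p(2p+Nr_p)=N\sum_pr_p\bigl(2(p-\ell)+N(r_p-1)\bigr).
\]
Each summand on the right is nonnegative. It vanishes only if $r_p=0$, or $(p,r_p)=(\ell,1)$, or $(p,r_p)=(\ell+N,-1)$. If all summands vanish, then the last two cases occur equally often, so $C$ and $D$ have the same multiset of endpoints.

It remains to compare the diagrams with this multiset of endpoints. Any two of these endpoints bound an arc. If such a diagram is not a chain, then it contains arcs $[i,j]$ and $[i',j']$ with $i<i'$ and $j<j'$. Pairing $i$ with $j'$ and $i'$ with $j$ instead lowers the second coordinate of the cost by $(i'-i)(j'-j)>0$. Thus only a chain can have the least cost. A chain is determined by its multiset of endpoints, so $C$ is the only diagram of least cost.
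\end{proof}

\begin{lemma}\label{lem:span}
If $\depth(D)>k$, then $g^D$ is congruent modulo $I_k$ to a linear combination of monomials $g^E$ with $E\in\D_{N,k}$ and $\cost(E)>\cost(D)$.
\end{lemma}
\begin{proof}
Choose a chain $C\subseteq D$ with $k+1$ arcs. The coefficient of $\wt(C)$ in $G^{k+1}$ is a combination, with positive coefficients, of all monomials of weight $\wt(C)$. By Lemma~\ref{lem:cost}, this relation expresses $g^C$ modulo $I_k$ through monomials of the same weight and greater cost. Since cost is additive, the same holds for $g^D$. We repeat this step on each resulting monomial of depth greater than $k$. The process ends because there are finitely many diagrams of weight $\wt(D)$.
\end{proof}

We prove linear independence first at level one.

\begin{lemma}\label{lem:levelone}
The monomials $g^D$ with $D\in\D_{N,1}$ are linearly independent in $R/I_1$.
\end{lemma}
\begin{proof}
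Take the exterior algebra on generators $\psi_i,\psi^*_i$ for $i\geq1$, and put $\Psi=\sum_i\psi_iu_i$ and $\Psi^*=\sum_i\psi_i^*u_i$. Even elements commute, so there is an algebra homomorphism $\phi$ on $R$ with
\begin{equation}\label{eq.phi}
    \phi(g_{[i,j]})=\sum_{\substack{i',j'\geq1\\ u_{i'}u_{j'}=u_iu_j}}\psi_{i'}\psi^*_{j'}.
\end{equation}
By Lemma~\ref{lem:pairs}, $\phi(G)=\Psi\Psi^*$. This series has square zero, so $\phi$ vanishes on $I_1$.

Give $\psi_i$ the degree $(2i+N)^2$ and $\psi_j^*$ the degree $(2j)^2$. For a fixed sum $i'+j'$, the degree of $\psi_{i'}\psi^*_{j'}$ is a strictly increasing function of $|2(j'-i')-N|$. By Lemma~\ref{lem:pairs}, the unique term of least degree in \eqref{eq.phi} is thus $\psi_i\psi_j^*$.

A diagram $D\in\D_{N,1}$ consists of arcs $[i_1,j_1],\dots,[i_s,j_s]$ with $i_1<\cdots<i_s$ and $j_1<\cdots<j_s$. The part of least degree in $\phi(g^D)$ is therefore the nonzero monomial $\psi_{i_1}\psi^*_{j_1}\cdots\psi_{i_s}\psi^*_{j_s}$. This monomial determines $D$, so the elements $\phi(g^D)$ are linearly independent.
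\end{proof}

The passage to level $k$ follows the argument used to compare initial ideals of secant varieties; see \cite{SS}.

\begin{proof}[Proof of Proposition \ref{prop:basis}]
The monomials span by Lemma~\ref{lem:span}, and they form a basis when $k=1$ by Lemma~\ref{lem:levelone}. For general $k$, define a homomorphism
\[
    \Delta:R\to(R/I_1)^{\otimes k},\qquad\Delta(g_c)=g_c^{(1)}+\cdots+g_c^{(k)},
\]
where the superscript indicates the tensor factor. The series $\Delta(G)$ is a sum of $k$ commuting series of square zero. Hence $\Delta(G)^{k+1}=0$, and $\Delta$ vanishes on $I_k$.

Removing one copy of each inclusion-minimal arc from a nonempty diagram lowers its depth by one. So we can write each $E\in\D_{N,k}$ as a sum of multisets $E_1+\cdots+E_k$ with every $E_l\in\D_{N,1}$. Fix one such decomposition for each $E$. For $D,E\in\D_{N,k}$, let $M(E,D)$ be the coefficient of the basis element $g^{E_1}\otimes\cdots\otimes g^{E_k}$ in $\Delta(g^D)$.

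The element $\Delta(g^D)$ is a combination, with positive coefficients, of the tensors $g^{D_1}\otimes\cdots\otimes g^{D_k}$ over all decompositions $D=D_1+\cdots+D_k$. By Lemma~\ref{lem:span} at level one, such a tensor contributes to $M(E,D)$ only if, for every $l$, either $D_l=E_l$ or $\cost(D_l)<\cost(E_l)$. Summing over $l$ shows that $M(E,D)=0$ unless $D=E$ or $\cost(D)<\cost(E)$. It also shows that only the decomposition with $D_l=E_l$ for all $l$ contributes to $M(E,E)$, so $M(E,E)>0$. Thus $M$ is triangular with nonzero diagonal in each weight, which proves linear independence.

Finally, by Lemma~\ref{lem:pairs}, the generators of $R$ are indexed by the monomials $x_ax_bt^r$ with $r\geq0$. A permutation of $x_1,\dots,x_N$ therefore permutes the generators of $R$, and the resulting automorphism permutes the coefficients of $G^{k+1}$. Hence the Hilbert series of $R/I_k$ is symmetric in $x_1,\dots,x_N$.
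\end{proof}

\section{Proof of the Hall--Littlewood Formula}\label{sec:proof}

In Section~\ref{sec:standard}, we expand the generating function in fundamental quasisymmetric functions. We verify the two conditions of Lemma~\ref{lem:tests} in Section~\ref{sec:twotests}, and we finish the proofs in Section~\ref{sec:finish}. Throughout, $n$ is a fixed positive even integer, and we consider diagrams with $n/2$ arcs.

\subsection{Standardization}\label{sec:standard}

A diagram $S$ of period $n$ is \emph{standard} if $\wt(S)=x_1\cdots x_nt^d$ for some $d$, which we denote by $\deg(S)$. Equivalently, its endpoints represent each residue class modulo $n$ exactly once. We encode $S$ by the map $w=w_S:\Z\to\Z$ given by
\[
    w(i+rn)=j-rn\quad\text{and}\quad w(j+rn)=i-rn\qquad\text{for }[i,j]\in S,\ r\in\Z.
\]
This map is an involution, and
\begin{equation}\label{eq.w}
    w(p+n)=w(p)-n\ \text{ and }\ w(p)\not\equiv p\ (\mathrm{mod}\ n)\ \text{ for all }p,\qquad w(1),\dots,w(n)\geq1.
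\end{equation}
By Lemma~\ref{lem:pairs} with period $n$, every involution satisfying \eqref{eq.w} comes from a unique standard diagram. The arcs of that diagram are the intervals $[p,w(p)]$ with $0<w(p)-p<n$. We set
\[
    \Asc(S)=\{p:1\leq p\leq n-1\text{ and }w(p)<w(p+1)\}.
\]

A word $a_1\leq\cdots\leq a_n$ in the positive letters $1,\dots,N$ extends to a weakly increasing map $a:\Z\to\Z$ by $a(p+rn)=a_p+rN$. Applying it to all endpoints of $S$ gives a diagram $a(S)$ of period $N$ and weight $t^{\deg(S)}x_{a_1}\cdots x_{a_n}$.

\begin{lemma}\label{lem:standard}
The map $(S,a)\mapsto a(S)$ is a bijection from the pairs in which $S$ is standard and $a$ is compatible with $\Asc(S)$ to the diagrams of period $N$ with $n/2$ arcs. Moreover, $\depth(a(S))=\depth(S)$.
\end{lemma}
\begin{proof}
Let $D$ be a diagram with $n/2$ arcs. The word $a$ of any preimage is determined by $\wt(D)$, so we fix that word. The fibers $B_i=a^{-1}(i)$ are consecutive, possibly empty, intervals of integers, and $B_{i+N}=B_i+n$. Compatibility says exactly that $w_S$ is decreasing on every $B_i$.

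For $(i,j)\in\Z^2$, let $M_{ij}$ be the number of arcs of $D$ of weight $u_iu_j$, doubled if $i\equiv j\pmod N$. Then
\[
    M_{ij}=M_{ji}=M_{i+N,j-N}\qquad\text{and}\qquad\sum_jM_{ij}=|B_i|.
\]
An arc $[p,p']$ of a standard diagram $S$ accounts for the points $(p+rn,p'-rn)$ and $(p'+rn,p-rn)$ of the graph of $w_S$. Their images under $a$ run through the pairs $(i,j)$ with $u_iu_j=u_{a(p)}u_{a(p')}$. Each pair is reached twice if $a(p)\equiv a(p')\pmod N$, and once otherwise. Hence $a(S)=D$ if and only if $w=w_S$ satisfies
\begin{equation}\label{eq.blocks}
    \#\{p\in B_i:w(p)\in B_j\}=M_{ij}\qquad\text{for all }i,j\in\Z.
\end{equation}

Cut each $B_i$ into consecutive pieces $B_{ij}$ of sizes $M_{ij}$, with $j$ decreasing from left to right. An involution that satisfies \eqref{eq.blocks} and is decreasing on every $B_i$ must map $B_{ij}$ onto $B_{ji}$ in decreasing order. Conversely, this rule defines such an involution $w$. We check that it satisfies \eqref{eq.w}.
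\begin{itemize}
    \item Since $B_{i+N,j-N}=B_{ij}+n$, we have $w(p+n)=w(p)-n$.
    \item Suppose that $w(p)=p+rn$ with $p\in B_{ij}$. Then $j=i+rN$ and $B_{ji}=B_{ij}+rn$, so $p$ is the midpoint of $B_{ij}$. This is impossible because $M_{ij}$ is even.
    \item If $1\leq i\leq N$ and $j\leq0$, then $u_iu_j$ has a negative power of $t$, so $M_{ij}=0$. Thus $w(1),\dots,w(n)\geq1$.
\end{itemize}
Therefore $D$ has exactly one preimage $(S,a)$.

Since $a$ is weakly increasing, it sends nested arcs to nested arcs. Two arcs of $S$ that are not nested have the form $[p,w(p)]$ and $[p',w(p')]$ with $p<p'$ and $w(p)<w(p')$. The involution $w$ is decreasing on every fiber, so $a(p)<a(p')$ and $a(w(p))<a(w(p'))$. The images of these arcs are thus not nested, and the depths agree.
\end{proof}

\begin{example}
For $N=2$, the diagram $\{[1,2],[2,3]\}$ corresponds to $S=\{[2,4],[3,5]\}$ and $a=1122$. Here $(w(1),\dots,w(4))=(7,4,5,2)$, $\Asc(S)=\{2\}$, and $\deg(S)=1$.
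\end{example}

Summing over standard diagrams of period $n$, define
\begin{equation}\label{eq.F}
    F_{\leq k}=\sum_{\depth(S)\leq k}t^{\deg(S)}L_{n,\Asc(S)}\qquad\text{and}\qquad F_{>k}=\sum_{\depth(S)>k}t^{\deg(S)}L_{n,\Asc(S)}.
\end{equation}
By Lemma~\ref{lem:standard}, their restrictions to $x_1,\dots,x_N$ are the generating functions of the diagrams of period $N$ with $n/2$ arcs and with depth at most $k$ and greater than $k$, respectively. This holds for every $N$. So Proposition~\ref{prop:basis} shows that $F_{\leq k}\in\Lambda$, and \eqref{eq.unbounded} gives
\begin{equation}\label{eq.sum}
    F_{\leq k}+F_{>k}=\sum_{\lambda\vdash n/2}P'_{2\lambda}.
\end{equation}
In particular, $F_{>k}\in\Lambda$ as well, and Theorem~\ref{thm:super} applies to both expansions in \eqref{eq.F}.

\subsection{The Two Triangularity Conditions}\label{sec:twotests}

\begin{proposition}\label{prop:deep}
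We have $F_{>k}\in\Lambda_{>2k}$.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:super} to an alphabet consisting of $2k$ negative letters. Since $n$ is even, this computes $(\omega F_{>k})(x_1,\dots,x_{2k})$. A word compatible with $\Asc(S)$ cuts $\{1,\dots,n\}$ into at most $2k$ intervals, on each of which $w=w_S$ is increasing.

Suppose that $\depth(S)>k$. Then $S$ has arcs $[i_l,j_l]$ for $0\leq l\leq k$ with
\[
    i_k<\cdots<i_0<j_0<\cdots<j_k<i_k+n.
\]
The map $w$ reverses the order of these $2k+2$ endpoints, and $w(j_k)=i_k>j_k-n=w(i_k+n)$. It is therefore decreasing on the set of all their translates by multiples of $n$. This set contains $2k+2$ elements of $\{1,\dots,n\}$, and no two of them can lie in an interval on which $w$ is increasing. So no compatible word exists. Thus $(\omega F_{>k})(x_1,\dots,x_{2k})=0$, and Lemma~\ref{lem:tests} applies.
\end{proof}

The second condition requires cancellation, which we obtain by translating the diagram.

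\begin{proposition}\label{prop:shallow}
We have $F_{\leq k}\in\Lambda_{\leq2k}$.
\end{proposition}
\begin{proof}
Take the alphabet $0<1<2<\cdots<\overline0$, in which only $\overline0$ is negative. Give each positive letter $a$ the variable $x_a$, and substitute $tx_0$ for the variable of $\overline0$. By Theorem~\ref{thm:super}, $F_{\leq k}[X+(1-t)x_0]$ is a sum over the pairs $(S,a)$ in which $S$ is standard of depth at most $k$ and $a$ is compatible with $\Asc(S)$. Write
\[
    a=0^{\,p}\ b\ \overline0^{\,r},
\]
where $b$ is a word in the letters $1,2,\dots$. The pair contributes
\begin{equation}\label{eq.contribution}
    (-1)^r\,t^{\deg(S)+r}\,x_0^{p+r}\,x^b,
\end{equation}
where $x^b$ is the product of the variables of the letters of $b$. By Lemma~\ref{lem:tests}, it suffices to show that the terms with $p+r>2k$ cancel.

Assume that $p+r\geq1$, and let $w=w_S$. By the periodicity in \eqref{eq.w}, compatibility at the letters $\overline0$ and $0$ says that
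\[
    w(1-r)<\cdots<w(0)\qquad\text{and}\qquad w(1)>\cdots>w(p).
\]
So the maximum of $w$ on $\{1-r,\dots,p\}$ is attained at $0$ or at $1$. We say accordingly that the pair is of \emph{type $0$} or of \emph{type $1$}.

Let $(S,a)$ be of type $0$, so that $r\geq1$. Let $S^+$ be obtained by adding $1$ to every endpoint of $S$, and put
\[
    a^+=0^{\,p+1}\ b\ \overline0^{\,r-1}.
\]
The diagram $S^+$ is standard and has the same depth as $S$, and $w_{S^+}(l+1)=w(l)+1$ for all $l$. All comparisons between neighboring values thus move one position to the right. It follows that $a^+$ is compatible with $\Asc(S^+)$ and that $(S^+,a^+)$ is of type $1$. Exactly one endpoint of $S$ is divisible by $n$, so $\deg(S^+)=\deg(S)+1$. By \eqref{eq.contribution}, the contributions of $(S,a)$ and $(S^+,a^+)$ are opposite.

This construction can be reversed on any pair of type $1$ for which $1$ is not an endpoint of the diagram. It therefore matches those pairs bijectively with the pairs of type $0$.

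Now let $(S,a)$ be an unmatched pair. It is of type $1$, and $[1,w(1)]$ is an arc of $S$, so $w(1)\leq n$. On the other hand, \eqref{eq.w} gives $w(0)=w(n)+n>n$. Since the maximum is attained at $1$, we must have $r=0$. Moreover,
\[
    n\geq w(1)>w(2)>\cdots>w(p)\geq1.
\]
For $1\leq l\leq p$, both $l$ and $w(l)$ lie in $\{1,\dots,n\}$, so they are the endpoints of an arc of $S$. The indices with $l<w(l)$ give distinct nested arcs, and so do the indices with $l>w(l)$. Each of these two chains has at most $k$ arcs. Hence $p+r=p\leq2k$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions~\ref{prop:deep} and~\ref{prop:shallow}, $F_{\leq k}$ is the component of \eqref{eq.sum} in the first summand of $\Lambda=\Lambda_{\leq2k}\oplus\Lambda_{>2k}$. That is,
\[
    F_{\leq k}=\sum_{\lambda\vdash n/2,\ \lambda_1\leq k}P'_{2\lambda}.
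\]
Restricting to $x_1,\dots,x_N$ and using Lemma~\ref{lem:standard}, we see that the two sides of \eqref{eq.main} have the same coefficient of $z^{n/2}$. This holds for every positive even $n$, and both constant terms are $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KRTW}]
In \eqref{eq.main}, set $x_a=q^{a-1}$ and $t=q^N$, and replace $z$ by $zq^\sigma$. Then $u_i=q^{i-1}$ for all $i$, and the arc $[i,j]$ contributes $zq^{i+j-2+\sigma}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:roots}]
Take $N=2m$ and $(x_1,\dots,x_{2m})=(y_1^{-1},\dots,y_m^{-1},y_m,\dots,y_1)$. Then $tu_1^2=\xi_0$, and the ratios $u_{p+1}/u_p$ for $p\geq1$ run periodically through $\xi_1,\dots,\xi_m,\xi_{m-1},\dots,\xi_0$. Comparing with \eqref{eq.zigzag}, we get $e^{-\beta([i,j])}=tu_iu_j$ for every arc. Now replace $z$ by $zt$ in \eqref{eq.main} and use the symmetry of $P'_{2\lambda}$.
\end{proof}

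\section{An Open Problem}\label{sec:open}

Theorem~\ref{thm:main} matches the depth of a diagram with the first part of $\lambda$. The other parts should also have a combinatorial meaning. By a theorem of Greene \cite{Greene}, each diagram $D$ has a \emph{shape}, namely the partition $\lambda$ such that, for every $l$, the largest number of arcs in a sum of $l$ chains contained in $D$ is $\lambda_1+\cdots+\lambda_l$.

\begin{conjecture}\label{conj:shape}
For every partition $\lambda$, the sum of $\wt(D)$ over the diagrams of period $N$ and shape $\lambda$ equals $P'_{2\lambda}(x_1,\dots,x_N;t)$.
\end{conjecture}

Theorem~\ref{thm:main} gives this whenever $\lambda$ is determined by $|\lambda|$ and $\lambda_1$, and in particular for $|\lambda|\leq3$. We have not proved it in general. The affine matrix-ball construction \cite{CPY} and the skew RSK dynamics \cite{IMS} attach similar invariants to periodic arrays, and they may lead to a bijective proof.

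\end{document}
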